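# The Price of Short Routes in Spatial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatial network becomes more efficient only at the cost of more length. We determine this trade-off, up to constant factors, for $N$ nodes in a square of area $N$. With a length $\delta N$ available beyond that of the shortest connecting network, the smallest possible mean excess of route length over Euclidean distance is of order $\delta^{-1}\ln(N^{3/2}/\delta)$. This holds for random nodes and in the worst case, for $\delta$ from $1/\ln N$ up to order $N^{3/2}$. For fixed $\delta$ it closes the gap between the bounds $\sqrt{\ln N}$ and $\ln N$ of Aldous and Kendall. We also show that keeping every route factor below $1+\varepsilon$ costs a length per node of order $\varepsilon^{-3/4}$, again for random nodes and in the worst case. This answers a question of Aldous and Lando.

## I. COST, EFFICIENCY AND SPACE

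### A. Introduction

Roads, railways and distribution systems are paid for by length, while their users want routes that are close to straight lines. The competition between these requirements runs through Barthélemy's review of spatial networks [1]. There, cost is measured against a minimal tree, and efficiency by the ratio of route distance to Euclidean distance. The review reports data and growth models [2] suggesting that a small extra cost buys a large gain in efficiency.

These observations concern particular networks. To judge them, one needs to know what the best network of a given length can do. We derive this limit here, with lower bounds valid for all networks and constructions that match them.

### B. Stochastic geometry, spanners and networks

Aldous and Kendall [3] added sparse Poisson lines to a Steiner tree and obtained a mean excess route length $O(\ln N)$. For equidistributed nodes and networks of length $O(N)$, they proved a lower bound of order $\sqrt{\ln N}$. They remarked that they could not improve it even for networks of nearly minimal length. Kendall [4] later proved a logarithmic lower bound for the Poisson line network itself, which leaves open whether a designed network can do better.

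Aldous and Lando [5] required every route factor to be at most $1+\varepsilon$, and asked whether the minimal length per node scales as $\varepsilon^{-\alpha}$. They found $3/8\le\alpha\le3/4$ for random nodes and $3/8\le\alpha\le5/4$ in the worst case. Aldous lists the existence of $\alpha$ as open, and records an improvement of the explicit bounds by H. Wang [6]. In the worst case, results of Bhore and Tóth [7], which build on Le and Solomon [8], imply $3/4\le\alpha\le1$. (The lower bound follows by tiling the square with their example.) If links may only join nodes to nodes, Tóth [9] showed that the worst-case exponent is $3/2$. To our knowledge these are the best previous bounds.

### C. What this paper does (not) cover

We work in the plane, and we do not optimize constants. We also leave aside budgets on the *number* of links, for which see [10, 11].

Section II gives the definitions and the results. Section III proves the lower bounds, and Section IV constructs the optimal networks. Section V lists open problems.

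## II. CHARACTERIZING THE TRADE-OFF

### A. Basic measures

*Networks and cost.* We consider $N$ distinct nodes in a square $S$ of area $N$. We call them *random* if they are independent and uniform in $S$. A network $G$ is a connected finite union of segments containing all nodes. Junctions are allowed anywhere, and $\ell(\cdot)$ denotes length. Projection onto $S$ increases no length, so we may assume $G\subset S$.

The shortest network is the Steiner tree, of length $\ell_{ST}$. Horizontal lines at unit spacing, one side of $S$, and a spur from each node show that $\ell_{ST}\le4N$.

*Excess and route factor.* Let $d_E$ be the Euclidean distance and $d_R$ the length of a shortest route in $G$. We set

$$\Delta(x,y)=d_R(x,y)-d_E(x,y),\qquad Q(x,y)=\frac{d_R(x,y)}{d_E(x,y)} .$$

We write $\langle\Delta\rangle$ for the average over pairs of distinct nodes, and

$$\Delta^*(\delta)=\inf\{\langle\Delta\rangle:\ \ell(G)\le\ell_{ST}+\delta N\}.$$

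*Detour profile.* Following [12] and [1], we also resolve $Q$ by distance. For random nodes, let $P^D$ be the set of ordered pairs with $D\le d_E\le2D$, and put

$$\phi(D)=\frac{\mathbb E\sum_{P^D}Q(x,y)}{\mathbb E|P^D|}.$$

*Maximal route factor.* Let $\psi_N(\varepsilon)$ be the infimum of $\ell(G)/N$ over networks with $Q\le1+\varepsilon$ for all pairs. The limits

$$\Psi^{\rm ave}(\varepsilon)=\lim_{N\to\infty}\mathbb E\,\psi_N(\varepsilon),\qquad\Psi^{\rm worst}(\varepsilon)=\lim_{N\to\infty}\sup\psi_N(\varepsilon)$$

exist and are finite [5]. Here and below, the supremum is over configurations of nodes. The letters $c,C$ denote positive absolute constants that may change from line to line.

### B. Main results

**Theorem 1 (mean excess).** *For $N$ large and $1/\ln N\le\delta\le cN^{3/2}$,*

$$\frac c\delta\ln\frac{N^{3/2}}\delta\ \le\ \mathbb E\,\Delta^*(\delta)\ \le\ \sup\Delta^*(\delta)\ \le\ \frac C\delta\ln\frac{N^{3/2}}\delta .$$

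This range extends from networks with $\ell/\ell_{ST}\to1$ to networks whose length is comparable to that of the complete graph. In particular, a mean excess that stays bounded as $N$ grows costs a total length of order $N\ln N$.

The logarithm does not require randomness. For $0<\kappa\le1$ and $L\ge1$, call a configuration *$(\kappa,L)$-spread* if one can select at least $\kappa N$ nodes, with at most $L^2/\kappa$ of them in each cell of a square grid of spacing $L$.

**Theorem 2 (spread nodes).** *If the nodes are $(\kappa,L)$-spread and $\ell(G)\le\lambda N$ with $\lambda\ge1$, then*

$$\langle\Delta\rangle\ge\frac{c_\kappa}{\lambda}\ln\frac{c_\kappa\sqrt N}{\lambda L^2},$$

*where $c_\kappa>0$ depends only on $\kappa$.*

For bounded $\lambda$, this has order $\ln N$ whenever $L\le N^{s}$ with fixed $s<1/4$. The bound $\sqrt{\ln N}$ of [3] assumed equidistribution at a scale $o(\sqrt{\ln N})$.

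**Theorem 3 (detour profile).** *Take random nodes, $\lambda\ge C$, and $C\lambda^{1/3}\le D\le\sqrt N/4$. Every way of building a network with $\mathbb E\,\ell(G)\le\lambda N$ satisfies*

$$\phi(D)-1\ge\frac{c}{\lambda D}\ln\frac{D^3}{\lambda}.$$

*For each $\lambda$, a single construction attains this order for all such $D$.*

**Theorem 4 (maximal route factor).** *For small $\varepsilon$,*

$$c\,\varepsilon^{-3/4}\le\Psi^{\rm ave}(\varepsilon)\le\Psi^{\rm worst}(\varepsilon)\le C\varepsilon^{-3/4}.$$

*For random nodes, the same order is attained using only straight node-to-node links, with no transfers at crossings.*

## III. LOWER BOUNDS

### A. Generalities: how many trips can a road serve?

An efficient route is nearly parallel to the segment joining its ends, an observation used in [3, 7]. We need a version that also controls the position of the route, separately at each distance from its origin.

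For each ordered pair, fix a shortest route $\gamma_{xy}$. It is a simple polygonal path. At a point $z$ of the route with unit tangent $e$, let $\alpha$ be the angle between $e$ and $z-x$, and $\beta$ the angle between $e$ and $y-z$. Along the route, $|z-x|$ increases at rate $\cos\alpha$ and $|y-z|$ decreases at rate $\cos\beta$. Both cosines therefore integrate to $d_E(x,y)$. Averaging the two identities gives

$$\Delta(x,y)=\int_{\gamma_{xy}}\Big(\sin^2\frac\alpha2+\sin^2\frac\beta2\Big)\,ds. \tag{1}$$

Let $P$ be a set of ordered pairs with $d_E\ge D$. A *scale* is a number $t=D/2^j$ with integer $j\ge1$. The annuli

$$A_t(x)=\{z:\ t\le|z-x|<2t\}$$

are disjoint for different scales, and $\ell(\gamma_{xy}\cap A_t(x))\ge t$.

Given an angle $\theta_t\le1/2$, we say that a point and direction $(z,e)$ *serves* $(x,y)$ at scale $t$ if $z\in A_t(x)$ and $\alpha,\beta\le\theta_t$.

**Lemma 1.** *Let $\mathcal T$ be a finite set of scales. For each $t\in\mathcal T$, let $P_t\subset P$ be such that every $(z,e)$ serves at most $M_t$ pairs of $P_t$ at scale $t$. Then, for every Borel set $U$,*

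$$\sum_P\Delta\ \ge\ \sum_{t\in\mathcal T}\frac{\theta_t^2}{5}\Big[\sum_{(x,y)\in P_t}\ell\big(\gamma_{xy}\cap A_t(x)\cap U\big)-2M_t\,\ell(G\cap U)\Big]. \tag{2}$$

*Proof.* Almost every point of $G$ has two unit tangents, and each route passes through it at most once. Summed over $P_t$, the route length in $U$ along which the pair is served is therefore at most $2M_t\,\ell(G\cap U)$. On the rest of $\gamma_{xy}\cap A_t(x)\cap U$, the integrand of (1) is at least $\sin^2(\theta_t/2)\ge\theta_t^2/5$. The annuli are disjoint, so the contributions of the scales add. ∎

At length $\lambda$ per unit area we will take $\theta_t^2$ of order $1/(\lambda t)$. Each scale then contributes an excess of order $1/\lambda$, and the logarithm counts the scales.

### B. Spread nodes

Take a $(\kappa,L)$-spread configuration. Put $D=\kappa\sqrt N/10$, and let $P$ consist of the ordered pairs of selected nodes with $d_E\ge D$.

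**Lemma 2.** *For each $a\in(0,1]$ there are constants $C_1\ge1$ and $c_1>0$, depending only on $a$ and $\kappa$, with the following property. Suppose $\ell(G\cap U)\le\mu N$, and every $t\in\mathcal T$ satisfies*

$$t\ge C_1\max(\mu L^2,1/\mu),\qquad\sum_P\ell\big(\gamma_{xy}\cap A_t(x)\cap U\big)\ge at|P| .$$

*Then $\langle\Delta\rangle\ge c_1|\mathcal T|/\mu$.*

*Proof.* We may assume that $\mathcal T$ is nonempty, which implies $D\ge L$. A disc of radius $D$ meets at most $16D^2/L^2$ cells, so it contains at most $0.16\,\kappa N$ selected nodes. Hence

$$|P|\ge\kappa^2N^2/2. \tag{3}$$

Consider a sector of radius $\rho$ and half-angle $\theta\le1/2$, with $\rho\theta\ge L$. The cells meeting it lie in a rectangle of area $(\rho+3L)(2\rho\theta+3L)\le13\rho^2\theta$. The sector thus contains at most $13\rho^2\theta/\kappa$ selected nodes.

Choose $\theta_t^2=a\kappa^4/(11000\,\mu t)$. For $C_1$ large we have $\theta_t\le1/2$ and $2t\theta_t\ge L$. If $(z,e)$ serves $(x,y)$, then $x$ lies in a sector of radius $2t$ behind $z$, and $y$ in a sector of radius $\sqrt{2N}$ ahead of $z$. Both have half-angle $\theta_t$. We can therefore take

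$$P_t=P,\qquad M_t=1352\,Nt^2\theta_t^2/\kappa^2 .$$

By (3), $2M_t\mu N\le at|P|/2$. Each scale then contributes at least $at\theta_t^2|P|/10\ge c_1N^2/\mu$ to (2). ∎

Taking $U=\mathbb R^2$, $a=1$, $\mu=\lambda$, and all scales with $t\ge C_1\lambda L^2$ proves **Theorem 2**.

The hypothesis of [3] implies ours. It provides $k\ge c'N$ nodes, for some fixed $c'>0$, with the following property. A uniform choice $X$ among them can be coupled to a uniform point $Y$ of a region of area at least $c'N$, so that $\mathbb P(|X-Y|\le L)\to1$. Here $1\le L=o(\sqrt{\ln N})$. If a cell $B$ contains $k_B$ of these nodes, then

$$\mathbb P(X\in B,\ |X-Y|\le L)\le\min\Big(\frac{k_B}k,\frac{9L^2}{c'N}\Big).$$

Summing over cells gives $\sum_B\min(k_B,9L^2/c')\ge k/2$ for large $N$. Keeping at most $\lceil9L^2/c'\rceil$ nodes in each cell shows that the configuration is $(\kappa,L)$-spread for a fixed $\kappa$.

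### C. Random nodes and dense networks

To reach large $\lambda$, we must use sectors that contain only a few nodes. A network could exploit unusually crowded sectors, so we discard the corresponding pairs.

Let $\lambda\ge1$, $D\le\sqrt N/4$, and $P=P^D$. Around any point of $S$, at least a quarter of the annulus with radii $D$ and $2D$ lies in $S$. Hence $\mathbb E|P|\ge ND^2$.

Fix a scale $t$ and write $\theta=\theta_t$. For $(x,y)\in P$, use coordinates $(u,v)$ with origin $x$ and first axis along $y-x$. Define

$$R_1=\{|u|\le4t,\ |v|\le8t\theta\},\qquad R_2=\{|u|\le3D,\ |v|\le6D\theta\}.$$

Their areas are $128t^2\theta$ and $72D^2\theta$. Put $(x,y)$ in $P_t$ if each $R_i$ contains at most $4\,{\rm area}(R_i)$ nodes other than $x,y$. Markov's inequality, conditionally on $x$ and $y$, gives $\mathbb E|P_t|\ge\mathbb E|P|/2$.

Suppose that $(z,e)$ serves a pair $(x,y)\in P_t$, and let $(x',y')\in P$ be any pair that it serves. The vectors $z-x$ and $y-z$ make angles at most $\theta$ with $e$, and so does their sum $y-x$. Consequently $z-x$, $z-x'$ and $y'-z$ make angles at most $2\theta$ with $y-x$. Their lengths are at most $2t$, $2t$ and $2D$. The last bound holds because $z-x'$ and $y'-z$ form an acute angle.

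It follows that $x'\in R_1$ and $y'\in R_2$. Provided $t^2\theta\ge1$, we can thus take

$$M_t=C_2t^2D^2\theta_t^2,\qquad C_2=514\cdot290 .$$

Now choose $\theta_t^2=1/(8C_2\lambda t)$, and let $\mathcal T$ consist of the scales with $t^3\ge8C_2\lambda$. Then $t^2\theta_t\ge1$ and $\theta_t\le1/2$. Lemma 1 gives, for every configuration and every network,

$$\sum_P\Delta\ge\sum_{t\in\mathcal T}\frac{\theta_t^2}{5}\big[t|P_t|-2M_t\,\ell(G)\big]. \tag{4}$$

The sets $P_t$ do not depend on $G$, so (4) also applies to the infima that define $\Delta^*$ and $\psi_N$.

If $\mathbb E\,\ell(G)\le\lambda N$, then $2M_t\,\mathbb E\,\ell(G)\le tND^2/4\le t\,\mathbb E|P|/4$. For $D\ge C\lambda^{1/3}$ we obtain

$$\mathbb E\sum_P\Delta\ \ge\ \frac{|\mathcal T|\,\mathbb E|P|}{160\,C_2\lambda}\ \ge\ \frac c\lambda\,\mathbb E|P|\,\ln\frac{D^3}\lambda . \tag{5}$$

This has three consequences.

- Dividing by $2D\,\mathbb E|P|$ gives the **lower bound of Theorem 3**.
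- For $\delta\ge1$, take $\lambda=4+\delta$ and $D=\sqrt N/4$. Then $\mathbb E|P|\ge N^2/16$, which gives the **lower bound of Theorem 1 for $\delta\ge1$**.
- Take $\lambda=\Psi^{\rm ave}(\varepsilon)+1$, $D=C\lambda^{1/3}$, and $N$ large. Since $\Delta\le2\varepsilon D$ on $P$, we get $\varepsilon\ge c\lambda^{-4/3}$. This is the **lower bound of Theorem 4**.

### D. Networks close to the Steiner tree

For small $\delta$ the total length per node stays of order one, so (5) misses the factor $1/\delta$. We recover it by showing that efficient routes depend on a part of the network of length only $O(\delta N)$.

#### 1. Straight roads waste length

We use two classical facts. By Gołąb's theorem, length is lower semicontinuous under Hausdorff convergence of compact connected sets [13]. Also, a shortest compact connected set containing finitely many given points is a finite tree of segments, and these segments meet at angles of at least $120^\circ$ [14, 15].

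**Lemma 3.** *Fix $K,\Lambda>0$ and $0<r\le K/100$. There are $\tau\in(0,r/4)$ and $\sigma>0$ with the following property. Let $R=[-K,K]\times[-r,r]$, in any orthonormal coordinates, and suppose that:*

1. *$R$ contains no node, and $\ell(G\cap R)\le\Lambda$;*
2. *each point of $[-K,K]\times\{0\}$ is within $K/100$ of a node;*
3. *$G$ contains a path in $[-K,K]\times[-\tau,\tau]$ joining the short sides of $R$.*

*Then a modification within distance $2K$ of the centre of $R$ gives a network shorter by at least $\sigma$.*

*Proof.* The number of intersections of $G\cap R$ with a line, integrated over a family of parallel lines, is at most $\Lambda$. We can thus choose $u_0\in[K/2,K]$ and $v_0\in[r/2,r]$ so that the boundary of $R'=[-u_0,u_0]\times[-v_0,v_0]$ meets $G$ in at most $4\Lambda/r$ points.

Let $F$ be a component of $G\cap R'$ containing a crossing of $R'$ by the given path, and put $Y=F\cap\partial R'$. The rest of $G$ is attached to $F$ only at points of $Y$.

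*Case (i): $Y$ misses the long sides of $R'$.* Replace $F$ by the two short sides. The result contains all nodes and has at most two components, each containing a short side. Every point of the axis $[-u_0,u_0]\times\{0\}$ is within $K/100$ of one of them. If there are two components, connectedness of the axis gives a point within $K/100$ of both, so a link of length at most $K/50$ reconnects them. We save at least $K-4r-K/50\ge K/2$.

*Case (ii): $Y$ meets a long side.* Replace $F$ by a Steiner tree of $Y$. This tree lies in $R'$, and connectivity is preserved.

Suppose that no $\tau,\sigma$ guarantee a saving $\sigma$. Then there is a sequence of such configurations with $\tau_j\to0$ and $\ell(F_j)-\ell_{ST}(Y_j)\to0$. Along a subsequence, the rectangles $R'_j$, the boundedly many points of $Y_j$, and the sets $F_j$ converge to limits $R'$, $Y$ and $F$. Gołąb's theorem and the continuity of the Steiner length show that $F$ is a shortest connected set containing $Y$.

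This set lies in $R'$, and contains both the whole axis of $R'$ and a point of a long side. Some edge of $F$ must therefore leave the axis. It makes an angle of at most $90^\circ$ with a part of the axis. This is true at an endpoint too, because the edge stays in $R'$. We have contradicted the $120^\circ$ rule. ∎

#### 2. Good blocks

Tile the plane with square *blocks* of side $K$. For a block $B$, let $B^+$ be the concentric square of side $25K$. Call $B$ *good* if

- every point of $B^+\cap S$ is within $K/100$ of a node, and
- no strip of width $2r$ contains three nodes of $B^+$.

Divide the blocks into $729$ classes according to their coordinates modulo $27$. Within a class, the squares $B^+$ are at least $2K$ apart. Two blocks are adjacent if they touch.

**Lemma 4.** *There are absolute constants $K$ and $r\le K/100$ such that, for random nodes, the following holds with probability tending to one. In every connected set of at least $(\ln N)^2$ blocks meeting $S$, at least half of the blocks are good.*

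*Proof.* We use a Peierls argument, first for a Poisson process of unit intensity in $S$.

Cut $S$ into equal squares of side between $K/400$ and $K/200$. The number of them meeting $B^+$ is bounded independently of $K$, and the first condition holds if none of these is empty. Its failure probability is thus at most $Ce^{-K^2/160000}$. For fixed $K$, the failure probability of the second condition tends to zero with $r$, because a Poisson process on $B^+$ almost surely has no three collinear points. We can therefore make the probability that a block is bad smaller than any prescribed $p>0$.

Blocks in one class are independent. If more than half of $k$ given blocks are bad, some class contains at least $k/1458$ bad ones. This has probability at most $2^kp^{k/1458}$. At most $(8e)^k$ connected sets of $k$ blocks contain a given block. For $p$ small, the total failure probability is therefore at most $CN2^{-(\ln N)^2}$.

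Conditioning on exactly $N$ points gives random nodes, and multiplies this bound by $O(\sqrt N)$. ∎

#### 3. The useful part of the network

Fix these $K$ and $r$. If $B$ is good, then $B^+$ contains at most $m_0=2\lceil25K/(2r)\rceil$ nodes. Put $\Lambda=2(100K+25Km_0)$, and take $\tau,\sigma$ from Lemma 3. Choose $\tau'>0$ so small that any path of length at most $9K+\tau'$ between points $9K$ apart stays within $\tau$ of the line through them.

Call a good block $B$ *active* if $G$ contains such a path starting in $B$. Let $U$ be the union of the squares $B^+$ over active blocks. We claim that

$$\ell(G\cap U)\le C_3\big(\ell(G)-\ell_{ST}\big) \tag{6}$$

for an absolute constant $C_3$.

Let $B$ be active. If $\ell(G\cap B^+)>\Lambda$, replace $G\cap B^+$ by $\partial B^+$ and a spur from each node of $B^+$. This saves at least $\ell(G\cap B^+)/2$.

Otherwise, let $p,q$ be the ends of the nearly straight path. Place three disjoint $2K\times2r$ rectangles with their axes on the segment $pq\subset S$. They lie in $B^+$ and in one strip of width $2r$, so one of them contains no node. Lemma 3 then saves $\sigma\ge(\sigma/\Lambda)\,\ell(G\cap B^+)$.

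Both modifications take place inside $B^+$ and preserve connectivity. We can therefore perform them successively in all active blocks of one class. The total saving cannot exceed $\ell(G)-\ell_{ST}$. Summing over the classes proves (6).

#### 4. Efficient routes use this part

Assume the event of Lemma 4. Assume also that every cell of a grid of spacing $L=\ln N$ contains at most $2L^2$ nodes. By Chernoff's bound, this too has probability tending to one. Take $D$ and $P$ as in Section III.B, with $\kappa=1/2$.

Let $(x,y)\in P$, and let $t\ge N^{1/4}$ be a scale. The route has a subpath crossing the annulus $5t/4\le|z-x|\le7t/4$. This subpath meets a connected set of at least $t/(3K)$ blocks. At least $t/(4374K)$ of them are good and belong to one class.

In each of these blocks $B$, pick a point of the subpath, and follow the route until it first reaches distance $9K$ from that point. For large $N$ this piece exists and lies in $B^+\cap A_t(x)$.

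The pieces are disjoint. By the triangle inequality, their excesses over $9K$ sum to at most $\Delta(x,y)$. Hence at most $\Delta(x,y)/\tau'$ of these blocks are inactive, and

$$\ell\big(\gamma_{xy}\cap A_t(x)\cap U\big)\ge\frac t{486}-\frac{9K}{\tau'}\Delta(x,y). \tag{7}$$

Now let $1/\ln N\le\delta\le1$ and $\ell(G)\le\ell_{ST}+\delta N$. If $\langle\Delta\rangle\ge(\ln N)^2$, then already $\langle\Delta\rangle\ge\delta^{-1}\ln N$.

Otherwise, (3) shows that the mean of $\Delta$ over $P$ is at most $8(\ln N)^2$. By (6) and (7), Lemma 2 applies for large $N$ with $a=1/500$, $\mu=C_3\delta$, and all scales $t\ge N^{1/4}$. There are at least $c\ln N$ such scales, so again $\langle\Delta\rangle\ge c\,\delta^{-1}\ln N$.

With probability tending to one, this holds for all admissible networks at once. Since $\ln(N^{3/2}/\delta)\le2\ln N$, the **lower bound of Theorem 1** is complete.

## IV. OPTIMAL NETWORKS

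### A. Poisson lines and stars

Routing around a cell of a Poisson line process is the idea of Aldous and Kendall [3]. Equation (5) suggests that shared lines should take over only beyond a distance $\lambda^{1/3}$. We therefore give each node a star of roads of about this radius.

**Lemma 5.** *There is an absolute constant $\lambda_0\ge1$ with the following property. For $\lambda\ge\lambda_0$ and any set of at most $A$ nodes in a square of area $A\ge1$, there is a random network with $\mathbb E\,\ell(G)\le\lambda A$ such that every pair satisfies*

$$\mathbb E\,\Delta(x,y)\le\frac C\lambda\ln\Big(2+\frac{d_E(x,y)^3}\lambda\Big). \tag{8}$$

#### 1. Construction

Let $\eta\ge1$ and $t_0=\eta^{1/3}$. Describe a line by its distance $p>0$ from an origin and its normal angle $\omega\in[0,2\pi)$. Take a Poisson line process of intensity $(\eta/2)\,dp\,d\omega$. Its law does not depend on the origin, and its mean length per unit area is $\pi\eta/2$. By Crofton's formula, the mean number of lines meeting a convex set is $\eta/2$ times its perimeter.

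Divide the normal angles into 16 equal arcs. For a node $x$, take the distance from $x$ to the nearest line with normal in each arc, and let $\rho_x$ be the largest of these distances. Each is exponential with rate $\pi\eta/16$, so $\mathbb E\rho_x\le C/\eta$.

From $x$ draw $\lceil24\eta^{2/3}\rceil$ equally spaced rays of length $4t_0+4\rho_x$. Their angular spacing $\theta_0$ satisfies

$$\theta_0\le\pi/12,\qquad t_0\theta_0^2\le1/\eta .$$

We find routes along these lines and rays in the whole plane. We then keep only their parts in the square, add its boundary, and retain the component containing the nodes. Projection onto the square shows that no route distance increases. The mean total length is at most $\lambda_0\eta A$ for an absolute $\lambda_0$, and we set $\eta=\lambda/\lambda_0$.

#### 2. Route lengths

Put $x=(0,0)$ and $y=(d,0)$.

*Case $d\le2t_0$.* From each end, take the first ray strictly above the segment $xy$. These rays meet and form a route of length at most $d/\cos\theta_0\le4t_0$. Its excess is at most $d\theta_0^2\le2/\eta$.

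*Case $d>2t_0$.* Each line that misses the segment $xy$ bounds a half-plane containing it. Let $\mathcal C$ be the intersection of these half-planes. Let $H(u)$ be the height of its upper boundary at $u\in[0,d]$, and write $w=\min(u,d-u)$.

The point $(u,h)$ lies in $\mathcal C$ unless some line meets the triangle with vertices $x,y,(u,h)$ and misses its base. Crofton's formula gives

$$\mathbb P\big(H(u)>h\big)\le\exp\Big[-\frac\eta2\big(\sqrt{w^2+h^2}-w\big)\Big].$$

Thus $Z=\sqrt{w^2+H(u)^2}-w$ is stochastically dominated by an exponential variable of mean $2/\eta$. Since $H(u)^2=Z^2+2wZ$,

$$\mathbb E\,H(u)^2\le\frac8{\eta^2}+\frac{4w}\eta\le\frac{12w}\eta\qquad(w\ge t_0). \tag{9}$$

At $x$, choose the first ray whose angle $\varphi_x$ strictly exceeds

$$\min\{\arctan(H(t_0)/t_0),\ \pi/3\}.$$

Then $\varphi_x\le5\pi/12$. Since $\cos(5\pi/12)>1/4$,

$$\tan\varphi_x\le4\big(H(t_0)/t_0+\theta_0\big). \tag{10}$$

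This ray leaves $\mathcal C$ before it ends. If the minimum is its first term, the ray is outside $\mathcal C$ at abscissa $t_0$, after a length at most $4t_0$. Otherwise $\pi/3<\varphi_x\le5\pi/12$. One of the 16 arcs lies in $[\pi/2,3\pi/4]$, so some line within distance $\rho_x$ of $x$ has its normal in that interval. This line misses the segment $xy$, and the ray meets it within a length $4\rho_x$.

Choose $\varphi_y$ symmetrically. The graph of

$$f(u)=\min\{H(u),\ u\tan\varphi_x,\ (d-u)\tan\varphi_y\}$$

is then a route from $x$ to $y$. The function $f$ is concave and vanishes at both ends, so $|f'|\le f/w$ almost everywhere. Therefore

$$\Delta(x,y)\le\frac12\int_0^df'^2\,du\le\frac{t_0}2\big(\tan^2\varphi_x+\tan^2\varphi_y\big)+\frac12\int_{t_0}^{d-t_0}\frac{H(u)^2}{w^2}\,du .$$

By (9) and (10), the expectation is at most $C/\eta+(12/\eta)\ln(d/2t_0)$. This proves Lemma 5. ∎

Applying the lemma conditionally on the nodes gives the **upper bound of Theorem 3**.

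#### 3. The upper bound of Theorem 1

If $\delta\ge3\lambda_0$, apply Lemma 5 with $\lambda=\delta/3$ and use $d_E\le\sqrt{2N}$. By Markov's inequality, some realization has both its length and its mean excess at most three times their expectations. It satisfies the required bounds.

If $1/\ln N\le\delta<3\lambda_0$, put $b=3\lambda_0/\delta$. A closed tour around the Steiner tree has length at most $8N$. Place $\lfloor N/b^2\rfloor$ hubs at equal intervals on this tour. Every node is then within tree distance $16b^2$ of a hub.

Apply Lemma 5 to the hubs, with $\lambda=\lambda_0$ and with $b$ as the unit of length. In the original units, the mean length is at most $\lambda_0N/b=\delta N/3$, and each pair of hubs has mean excess at most $Cb\ln N$. Adding the Steiner tree gives, for every pair of nodes,

$$\mathbb E\,\Delta(x,y)\le Cb\ln N+64b^2\le\frac C\delta\ln N .$$

The last step uses $\delta\ge1/\ln N$. Markov's inequality again selects a suitable realization, which completes **Theorem 1**.

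### B. Bounded route factor for arbitrary nodes

We use two published constructions. Both apply to any finite planar set $W$ and any $0<\varepsilon<1$, and both may add junctions. Let $\ell_{MST}(W)$ be the length of a minimum spanning tree of $W$.

- There is a network of length $O(\varepsilon^{-1}\ell_{MST}(W))$ with $Q\le1+\varepsilon$ for all pairs in $W$ (Bhore and Tóth [7]).
- For any root in $W$, there is a tree of length $O(\varepsilon^{-1/2}\ell_{MST}(W))$ with $Q\le1+\varepsilon$ from the root to every other point of $W$ (Solomon [16]).

Applied to the nodes themselves, the first gives only $O(N/\varepsilon)$. We apply it to the boundaries of a coarse partition instead. Partitions with a bounded number of nodes per cell were also used in [5], for large route factors.

Let $m=\lceil\varepsilon^{-1/2}\rceil$, $N\ge m$, and $k=\lceil\sqrt{N/m}\,\rceil$. Cut $S$ into $k$ vertical strips, and each strip into $k$ rectangles, sharing out the nodes as equally as possible at both steps. Nodes on a cut may be assigned to either side. Each rectangle receives at most $m$ nodes, and the perimeters sum to

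$$\Pi=4k\sqrt N\le8N/\sqrt m .$$

Write $R_x$ for the rectangle of node $x$. If $R_x\ne R_y$, the segment $xy$ contains points $x'\in\partial R_x$ and $y'\in\partial R_y$ in the order $x,x',y',y$. Let $W$ collect these points over all pairs. It lies on a connected set of length at most $\Pi$, so $\ell_{MST}(W)\le2\Pi$.

We superimpose three layers.

1. Join all pairs of nodes assigned to the same rectangle. The length is at most $m^2\Pi$.
2. For each node $x$, build Solomon's tree from $x$ to $W\cap\partial R_x$. The minimum spanning tree of these points is at most twice the perimeter of $R_x$. The total length is thus $O(m\varepsilon^{-1/2}\Pi)$.
3. Build the network of Bhore and Tóth on $W$. Its length is $O(\varepsilon^{-1}\Pi)$.

Each leg of $x\to x'\to y'\to y$ has route factor at most $1+\varepsilon$, and the Euclidean lengths of the legs sum to $d_E(x,y)$. Hence $Q\le1+\varepsilon$ for all pairs. The total length is $O(\varepsilon^{-1}\Pi)=O(\varepsilon^{-3/4}N)$, which is the **upper bound of Theorem 4**.

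### C. Random nodes without junctions

Put $D_0=\varepsilon^{-1/4}$, and link all pairs at distance at most $D_0$. For a pair $x=(0,0)$, $y=(d,0)$ with $d>D_0$, set

$$h^2=\varepsilon D_0d/18,\qquad V=[d/3,\,2d/3]\times[-h,h].$$

Link $x$ to $y$ exactly when $V$ contains no node. This is an empty-region rule of the kind discussed in [9, 12].

*Route factor.* We show by induction on the distance that

$$d_R\le(1+\varepsilon)d-\varepsilon D_0/3\qquad\text{for }d\ge D_0/3 .$$

This is clear for linked pairs. Otherwise $V$ contains a node $z$. Its distances to $x$ and $y$ lie in $[d/3,d)$, and their sum is at most $d+3h^2/d=d+\varepsilon D_0/6$. The induction hypothesis gives

$$d_R(x,y)\le(1+\varepsilon)\Big(d+\frac{\varepsilon D_0}6\Big)-\frac{2\varepsilon D_0}3\le(1+\varepsilon)d-\frac{\varepsilon D_0}3 .$$

*Length.* Since $h<d/4$, the rectangle $V$ contains at least $d/(6h)$ disjoint open discs of radius $h/2$ centred on the segment $xy$. At least a quarter of each disc lies in $S$. Hence

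$${\rm area}(V\cap S)\ge c\,dh\ge c\,(d/D_0)^{3/2},$$

and $V$ is empty with probability at most $e^{-c(d/D_0)^{3/2}}$. The mean total length is at most

$$2\pi N\Big[\int_0^{D_0}s^2\,ds+\int_{D_0}^\infty s^2e^{-c(s/D_0)^{3/2}}ds\Big]\le CND_0^3=C\varepsilon^{-3/4}N .$$

This completes **Theorem 4**.

## V. SUMMARY AND OUTLOOK

Table I compares the results with earlier bounds.

| Quantity | Previous lower bound | Previous upper bound | Order proved here |
|---|---|---|---|
| Mean excess, $\delta$ fixed | $\sqrt{\ln N}$ [3] | $\delta^{-1}\ln N$ (proof in [3]) | $\delta^{-1}\ln N$ |
| $\Psi^{\rm ave}$ | $\varepsilon^{-3/8}$ [5] | $\varepsilon^{-3/4}$ [5] | $\varepsilon^{-3/4}$ |
| $\Psi^{\rm worst}$ | $\varepsilon^{-3/4}$ (from [7]) | $\varepsilon^{-1}$ [7] | $\varepsilon^{-3/4}$ |
| Length per node, random nodes, no junctions | $\varepsilon^{-3/8}$ [5] | $\varepsilon^{-3/2}$ [5] | $\varepsilon^{-3/4}$ |

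*Table I. Orders of magnitude. Theorem 1 extends the first row to $1/\ln N\le\delta\le cN^{3/2}$.*

One mechanism underlies these laws. With a length $\lambda$ per node, a node can afford its own roads up to a distance of order $\lambda^{1/3}$. Beyond this distance roads must be shared, and each doubling of the trip length adds an excess of order $1/\lambda$. The number of doublings gives the logarithm. The relative excess at the crossover, $\lambda^{-4/3}$, gives the exponent $3/4$.

Aldous and Lando suggested that the exponent might be the same for random or arbitrary nodes, with or without junctions. It equals $3/4$ in three of these four cases. The exception is Tóth's value $3/2$ for arbitrary nodes without junctions [9].

Several problems remain open.

- *Sharp constants.* We have not shown that $\mathbb E\Delta^*/\ln N$ or $\varepsilon^{3/4}\Psi^{\rm ave}$ converges. Comparison with real networks would need much better constants than ours.
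- *Very small budgets.* For $\delta\ll1/\ln N$, travel inside the Steiner tree dominates our upper bound, and we do not know the true order.
- *Higher dimensions.* Identity (1) holds in any dimension, but our constructions are planar. The three-dimensional case is relevant to neural and vascular networks.

## References

[1] M. Barthélemy, Spatial networks, Phys. Rep. **499**, 1 (2011); arXiv:1010.0302.

[2] M. T. Gastner and M. E. J. Newman, Shape and efficiency in spatial distribution networks, J. Stat. Mech. P01015 (2006).

[3] D. J. Aldous and W. S. Kendall, Short-length routes in low-cost networks via Poisson line patterns, Adv. Appl. Probab. **40**, 1 (2008).

[4] W. S. Kendall, Geodesics and flows in a Poissonian city, Ann. Appl. Probab. **21**, 801 (2011).

[5] D. Aldous and T. Lando, The stretch-length tradeoff in geometric networks: average case and worst case study, Math. Proc. Camb. Phil. Soc. **159**, 125 (2015).

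[6] D. Aldous, The stretch-length tradeoff in spatial networks, open problem page, stat.berkeley.edu/~aldous/Research/OP/stretch.html.

[7] S. Bhore and C. D. Tóth, Euclidean Steiner spanners: light and sparse, SIAM J. Discrete Math. **36**, 2411 (2022); arXiv:2206.09648.

[8] H. Le and S. Solomon, Truly optimal Euclidean spanners, Proc. FOCS (2019); arXiv:1904.12042.

[9] C. D. Tóth, Minimum weight Euclidean $(1+\varepsilon)$-spanners, arXiv:2206.14911.

[10] V. Dujmović, P. Morin and M. Smid, Average stretch factor: how low does it go?, arXiv:1305.4170.

[11] K. Bhowmick, L. Milenković and S. Solomon, Euclidean spanners with near-optimal average stretch, arXiv:2612.42195.

[12] D. J. Aldous and J. Shun, Connected spatial networks over random points and a route-length statistic, Statist. Sci. **25**, 275 (2010).

[13] K. J. Falconer, *The Geometry of Fractal Sets* (Cambridge University Press, 1985), Chapter 3.

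[14] E. N. Gilbert and H. O. Pollak, Steiner minimal trees, SIAM J. Appl. Math. **16**, 1 (1968).

[15] E. Paolini and E. Stepanov, Existence and regularity results for the Steiner problem, Calc. Var. Partial Differential Equations **46**, 837 (2013).

[16] S. Solomon, Euclidean Steiner shallow-light trees, J. Comput. Geom. **6**(2), 113 (2015).
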